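# Sums of large global Navier–Stokes solutions: a short proof by comparison on slabs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chemin, Gallagher and Zhang proved that a datum generating a global solution of the three-dimensional Navier–Stokes equations still does so after one adds a suitable large, slowly varying field. We give a short proof, including the uniformity of the threshold in the norms of the profiles. No approximate solution is constructed. On each horizontal slab we compare the solution with one exact solution, and a single scalar integral inequality controls all these comparisons. The proof needs only $H^1$ regularity of the profiles.

## 1. Introduction

Consider
$$
\partial_tu+u\cdot\nabla u-\Delta u=-\nabla p,\qquad \operatorname{div}u=0\qquad\text{in }\mathbb R^+\times\mathbb R^3. \tag{NS}
$$
Let $\mathcal G$ be the set of divergence-free fields in $\dot H^{1/2}(\mathbb R^3)$ that generate a solution in $C([0,\infty);\dot H^{1/2})$. Such a solution is unique, and smooth for $t>0$. We write $x=(x_h,x_3)$, $w=(w^h,w^3)$ and $\Lambda=(-\Delta_h)^{1/2}$.

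**Theorem 1.** *For every $u_0\in\mathcal G$ and $N>0$ there is $\varepsilon_0=\varepsilon_0(u_0,N)>0$ with the following property. Let $v_0=(v_0^h,0)$ and $w_0$ be divergence-free fields on $\mathbb R^3$ such that*
$$
\|v_0\|_{H^1}+\|w_0\|_{H^1}+\|\Lambda^{-1}v_0\|_{L^2}\le N, \tag{1}
$$
$$
v_0^h(\cdot,0)=0,\qquad w_0^3(\cdot,0)=0. \tag{2}
$$
*Then, for $0<\varepsilon\le\varepsilon_0$, the field*
$$
u_{0,\varepsilon}(x)=u_0(x)+(v_0^h+\varepsilon w_0^h,\;w_0^3)(x_h,\varepsilon x_3)
$$
*belongs to $\mathcal G$.*

This contains the main theorem of [CGZ] (Theorem 2 there), which assumes that all derivatives of $v_0$, $w_0$ and $\Lambda^{-1}v_0$ are in $L^2$.

### Previous work

Chemin and Gallagher [CG] treated $u_0=0$, without condition (2). They build an approximate solution from a family of planar flows and an $\varepsilon$-dependent linear corrector system, and estimate its error in $L^2_t\dot H^{-1/2}$.

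The proof in [CGZ] imports seven lemmas and a corollary from [CG]. It adds two anisotropic product lemmas, an estimate of the corrector on the plane $x_3=0$, and a Littlewood–Paley proof of endpoint bounds for the solution issued from $u_0$. It is the simplest earlier proof of the full statement that I know.

Chemin and Zhang [CZ] simplified the case $u_0=w_0=0$ and weakened its hypotheses, using an intermediate system and Wiegner's decay method. Liu and Zhang [LZ] recovered the case $u_0=0$ from a more general criterion. Bahouri, Chemin and Gallagher [BCG] studied such superpositions within a weak stability theory. These three works also construct approximate solutions, and the last two use anisotropic Besov spaces.

### What is new

The new ingredient is Proposition 2. It says that a datum is in $\mathcal G$ if, on every wide horizontal slab, its heat flow is close to that of a datum with a controlled global solution. The comparison datum may change arbitrarily from slab to slab.

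Near a height $z$ with $|z|\le\varepsilon^{-1/2}$, condition (2) makes $u_{0,\varepsilon}$ close to $u_0$. Near any other height, $u_{0,\varepsilon}$ is close to a field independent of $x_3$. Both kinds of data generate global solutions, so Theorem 1 follows.

| In [CG] and [CGZ] | Here |
|---|---|
| Corrector system, its pressure, and its trace on $x_3=0$ | Not needed |
| Derivatives of planar flows with respect to the vertical parameter | Not needed, nor is continuity in that parameter |
| Nonlinear error terms, including the interaction of the two flows | Three estimates for the heat equation |
| Paraproducts and anisotropic product laws | Hölder, Young, Sobolev and Hardy–Littlewood–Sobolev inequalities |

No result on slowly varying data is quoted. Sections 2–5 contain the whole proof. Section 6 gives two by-products: the theorem of [CG], and the removal of the hypothesis on $\Lambda^{-1}v_0$ when $\varepsilon_0$ may depend on the profiles.

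Several ideas are borrowed. Freezing the slow variable comes from [CG], and using (2) to separate the two flows comes from [CGZ]. Combining kernel bounds with fractional integration in time goes back to [FJR]; see [P] for mild solutions in mixed Lebesgue norms. The subdivision of the time axis is a standard device in stability arguments such as [GIP].

## 2. Standard tools

We use four standard facts about (NS).

**(F1) Local theory** ([FK]; [BCD, Ch. 5]; [LR]). A divergence-free $a\in\dot H^{1/2}(\mathbb R^3)$ has a unique maximal solution $U\in C([0,T^*);\dot H^{1/2})$. It satisfies Duhamel's formula, belongs to $L^4(0,T;\dot H^1)$ for $T<T^*$, and is smooth on $(0,T^*)$ with values in $\dot H^s$ for all $s\ge\frac12$. If $T^*<\infty$, then $\int_0^{T^*}\|\nabla U\|_2^4\,dt=\infty$.

**(F2) Global solutions** ([GIP]; also used in [CGZ]). The solution issued from an element of $\mathcal G$ belongs to $L^\infty(\mathbb R^+;\dot H^{1/2})\cap L^2(\mathbb R^+;\dot H^{3/2})$, and hence to $L^4(\mathbb R^+;\dot H^1)$.

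**(F3) Planar flows.** For fields independent of $x_3$, (NS) reads
$$
\partial_tV+V^h\cdot\nabla_hV-\Delta_hV=-(\nabla_hq,0),\qquad \operatorname{div}_hV^h=0. \tag{3}
$$
This is the two-dimensional Navier–Stokes system for $V^h$ (see [BCD, Ch. 5]), with a linear advection–diffusion equation for $V^3$. A datum $b\in H^{1/2}(\mathbb R^2;\mathbb R^3)$ with $\operatorname{div}_hb^h=0$ has a global solution $V\in C([0,\infty);H^{1/2})$. It is smooth for $t>0$ with values in every $H^s$, and satisfies Duhamel's formula and
$$
\|V(t)\|_2^2+2\int_0^t\|\nabla_hV\|_2^2\,ds=\|b\|_2^2 .
$$

**(F4) The Oseen kernel** ([LR, Ch. 11]). With $\mathbb P$ the Leray projection, $e^{t\Delta}\mathbb P\operatorname{div}$ is convolution with a kernel satisfying $|K_t(x)|\le C(\sqrt t+|x|)^{-4}$.

We also use the Sobolev–Ladyzhenskaya inequalities on $\mathbb R^2$,
$$
\|f\|_4^2\le C\|f\|_{\dot H^{1/2}}^2\le C\|f\|_2\|\nabla_hf\|_2, \tag{4}
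$$
and the Hardy–Littlewood–Sobolev inequality, uniformly in $T\le\infty$:
$$
\|If\|_{L^4(0,T)}\le C\|f\|_{L^2(0,T)},\qquad If(t)=\int_0^t(t-s)^{-3/4}f(s)\,ds. \tag{5}
$$

### Horizontal slices

Set
$$
[f]_r=\|f(\cdot,r)\|_{L^4(\mathbb R^2)},\qquad X=C_b(\mathbb R;L^4(\mathbb R^2)),\qquad \|f\|_X=\sup_r\,[f]_r .
$$
The horizontal Fourier transform satisfies $|\hat f(\xi,r)|^2\le2\int|\hat f|\,|\partial_3\hat f|\,dx_3$. Multiplying by $|\xi|^{\alpha+\beta}$ and integrating gives the trace inequality
$$
\sup_r\|f(\cdot,r)\|^2_{\dot H^{(\alpha+\beta)/2}(\mathbb R^2)}\le2\,\|\Lambda^\alpha f\|_{L^2(\mathbb R^3)}\|\Lambda^\beta\partial_3f\|_{L^2(\mathbb R^3)}. \tag{6}
$$
Take $(\alpha,\beta)=(1,0)$ and use (4) and the density of test functions. For every $f\in\dot H^1(\mathbb R^3)$ we get $f\in X$ and
$$
\|f\|_X\le C\|\nabla f\|_2,\qquad [f]_r\to0\quad\text{as }|r|\to\infty. \tag{7}
$$
The heat flow maps $\dot H^{1/2}$ into $L^\infty_t\dot H^{1/2}\cap L^2_t\dot H^{3/2}\subset L^4_t\dot H^1$. Therefore
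$$
\|e^{t\Delta}f\|_{L^4(\mathbb R^+;X)}\le C\|f\|_{\dot H^{1/2}(\mathbb R^3)}. \tag{8}
$$

By (F4), $\|K_t(\cdot,r)\|_{L^{4/3}(\mathbb R^2)}\le k(t,r):=C(\sqrt t+|r|)^{-5/2}$. Young's inequality in $x_h$ gives
$$
[K_t*F]_r\le\int_{\mathbb R}k(t,r-r')\,\|F(\cdot,r')\|_{L^2(\mathbb R^2)}\,dr',\qquad \int_{\mathbb R}k(t,r)\,dr=Ct^{-3/4}. \tag{9}
$$

A *mild solution* on $[0,T)$ with datum $a\in\dot H^{1/2}+X$ will mean a field $U\in C((0,T);X)\cap L^4_{\rm loc}([0,T);X)$ such that
$$
U(t)=e^{t\Delta}a-\int_0^tK_{t-s}*(U\otimes U)(s)\,ds. \tag{10}
$$
The integral converges in $X$ by (9).

The solutions in (F1) are mild solutions by (7). So are those in (F3), viewed as fields on $\mathbb R^3$. Indeed, they are continuous with values in $X$ by (4), and at $\xi_3=0$ the symbol of $\mathbb P$ is the planar Leray projection on the first two components and the identity on the third.

## 3. Comparison on slabs

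**Proposition 2.** *For every nonnegative $m\in L^4(\mathbb R^+)$ there are $L,\delta>0$ with the following property. Let $a\in\dot H^{1/2}(\mathbb R^3)$ be divergence free, and let $\eta\ge0$ satisfy $\|\eta\|_{L^4(\mathbb R^+)}\le\delta$. Suppose that for each $z\in\mathbb R$ there is a global mild solution $U_z$, with datum $a_z$, such that for all $t>0$*
$$
\|U_z(t)\|_X\le m(t),\qquad \sup_{|r-z|\le L}\,[e^{t\Delta}(a-a_z)]_r\le\eta(t). \tag{11}
$$
*Then $a\in\mathcal G$.*

*Proof.* Let $U$ be the maximal solution with datum $a$. Put $\theta(r)=\min(1,|r|/L)$ and $\chi=1-\theta$. For $0<t<T^*$ define
$$
d(t)=\sup_{z,r\in\mathbb R}\ \chi(r-z)\,[U(t)-U_z(t)]_r .
$$
As a supremum of continuous functions, $d$ is measurable. Since $d\le\|U\|_X+m$, it belongs to $L^4(0,T)$ for every $T<T^*$. Taking $z=r$ shows that
$$
\|U(t)\|_X\le m(t)+d(t). \tag{12}
$$

**Step 1: an inequality for $d$.** Let $F_z=U\otimes U-U_z\otimes U_z$ and $g=2m+d$. By Hölder's inequality and (12),
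$$
\|F_z(\cdot,r')\|_{L^2(\mathbb R^2)}\le g\,[U-U_z]_{r'},\qquad [U-U_z]_{r'}\le g .
$$
Since $\chi(r-z)\le\chi(r'-z)+\theta(r-r')$ and $\theta\le1$, it follows that
$$
\chi(r-z)\,\|F_z(\cdot,r')\|_{L^2(\mathbb R^2)}\le gd+\theta(r-r')g^2\le6(m+d)d+4\theta(r-r')m^2 .
$$
Subtract the equations (10) for $U$ and $U_z$, apply (9), multiply by $\chi(r-z)$, and take the supremum over $z$ and $r$. As $\chi$ vanishes outside $[-L,L]$, hypothesis (11) gives
$$
d\le\eta+e_L+C\,I\big((m+d)d\big), \tag{13}
$$
where
$$
e_L(t)=4\int_0^t\!\!\int_{\mathbb R}k(t-s,r)\min(1,|r|/L)\,m(s)^2\,dr\,ds .
$$
By (5) there is an absolute constant $C_0$ such that, for $T<T^*$,
$$
\|d\|_{L^4(0,T)}\le\delta+\|e_L\|_{L^4(\mathbb R^+)}+C_0\|(m+d)d\|_{L^2(0,T)}. \tag{14}
$$

**Step 2: choice of $\delta$ and $L$.** Choose $0=t_0<\dots<t_n=\infty$ with $C_0\|m\|_{L^4(t_{j-1},t_j)}\le\frac14$ for each $j$. Set $\delta=2^{-n-4}/C_0$.

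We have $e_L\le C\,I(m^2)$, and $I(m^2)\in L^4(\mathbb R^+)$ by (5). By dominated convergence, $e_L(t)\to0$ as $L\to\infty$ at every $t$ where $I(m^2)(t)$ is finite. A second application gives $e_L\to0$ in $L^4(\mathbb R^+)$. Fix $L$ with $\|e_L\|_{L^4}\le\delta$. Both $\delta$ and $L$ depend only on $m$.

**Step 3: $d$ stays small.** The function
$$
G(T)=2\delta+C_0\|(m+d)d\|_{L^2(0,T)}
$$
is continuous and nondecreasing on $[0,T^*)$. By (14), $\|d\|_{L^4(0,T)}\le G(T)$. Suppose that $C_0G(T)\le\frac14$ and $t_{j-1}\le T\le t_j$. Then
$$
G(T)\le G(t_{j-1})+C_0\|m+d\|_{L^4(t_{j-1},T)}\,G(T)\le G(t_{j-1})+\tfrac12G(T),
$$
so $G(T)\le2G(t_{j-1})$. The same argument applies at $t_{j-1},\dots,t_1$, whence $C_0G(T)\le2^{n+1}C_0\delta=\frac18$.

Thus $C_0G$ starts below $\frac18$ and never takes a value in $(\frac18,\frac14]$. By continuity, $C_0G\le\frac18$ on $[0,T^*)$. Now (12) gives $U\in L^4(0,T^*;X)$.

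**Step 4: continuation.** Hölder's inequality and (4) on each slice give
$$
\|U\cdot\nabla U\|_2^2\le\|U\|_X^2\int_{\mathbb R}[\nabla U]_r^2\,dr\le C\|U\|_X^2\|\nabla U\|_2\|\Delta U\|_2 .
$$
Testing (NS) against $-\Delta U$, we obtain for $0<t<T^*$
$$
\tfrac12\tfrac d{dt}\|\nabla U\|_2^2+\|\Delta U\|_2^2\le C\|U\|_X\|\nabla U\|_2^{1/2}\|\Delta U\|_2^{3/2}\le\|\Delta U\|_2^2+C\|U\|_X^4\|\nabla U\|_2^2 .
$$
If $T^*$ were finite, Gronwall's lemma would bound $\|\nabla U\|_2$ on $[T^*/2,T^*)$, contradicting (F1). ∎

## 4. A majorant for planar flows

**Lemma 3.** *Let $b$ and $V$ be as in (F3), with $\|b\|_{\dot H^{-1/2}}\le M$ and $\|b\|_{\dot H^{1/2}}\le M$. Then*
$$
\|V(t)\|_4+\|e^{t\Delta_h}b\|_4\le C_M(1+t)^{-1/2}.
$$

*Proof.* All norms are taken over $\mathbb R^2$. By interpolation $\|b\|_2\le M$, so $\int_0^\infty\|\nabla_hV\|_2^2\,dt\le M^2$. Since $V\otimes V$ is continuous in $L^2$, Duhamel's formula shows that $V-e^{t\Delta_h}b$ is continuous in $\dot H^{-1}$. It is also continuous in $L^2$, so $V\in C([0,\infty);\dot H^{-1/2})$.

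Test (3) against $\Lambda V$ and against $\Lambda^{-1}V$. The pressure drops out. By (4), the two nonlinear terms satisfy
$$
\Big|\int(V^h\cdot\nabla_hV)\cdot\Lambda V\Big|\le\|V\|_4\|\nabla_hV\|_4\|\nabla_hV\|_2\le C\|\nabla_hV\|_2\|V\|_{\dot H^{1/2}}\|V\|_{\dot H^{3/2}}
$$
and, after an integration by parts,
$$
\Big|\int(V^h\cdot\nabla_hV)\cdot\Lambda^{-1}V\Big|\le\|V\|_4^2\|V\|_2\le C\|\nabla_hV\|_2\|V\|_2^2\le C\|\nabla_hV\|_2\|V\|_{\dot H^{-1/2}}\|V\|_{\dot H^{1/2}} .
$$
Hence, for $\sigma=\pm\frac12$,
$$
\tfrac d{dt}\|V\|_{\dot H^\sigma}^2+\|V\|_{\dot H^{\sigma+1}}^2\le C\|\nabla_hV\|_2^2\,\|V\|_{\dot H^\sigma}^2 .
$$
Gronwall's lemma, applied with $\sigma=-\frac12$ and with $\sigma=\frac12$, yields
$$
\int_0^\infty\|V\|^2_{\dot H^{1/2}}\,ds\le M^2e^{CM^2},\qquad \|V(t)\|^2_{\dot H^{1/2}}\le e^{CM^2}\|V(s)\|^2_{\dot H^{1/2}}\quad(0\le s\le t).
$$
Integrate the second inequality over $s\in(0,t)$ and add its case $s=0$. This gives $(1+t)\|V(t)\|^2_{\dot H^{1/2}}\le C_M$, and (4) gives the bound on $V$. The same argument without nonlinear terms applies to $e^{t\Delta_h}b$. ∎

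## 5. Proof of Theorem 1

**The planar data.** For $y\in\mathbb R$ let $b_y=(v_0^h,w_0^3)(\cdot,y)$. By (1) and the Cauchy–Schwarz inequality,
$$
\|b_y-b_{y'}\|_{L^2(\mathbb R^2)}\le N|y-y'|^{1/2}. \tag{15}
$$
We have $\operatorname{div}_hb_y^h=0$ for every $y$, and $b_0=0$ by (2).

Inequality (6) with $(\alpha,\beta)=(1,0)$ gives $\|b_y\|_{\dot H^{1/2}}\le CN$. We also have $\|b_y\|_{\dot H^{-1/2}}\le CN$. To see this, apply (6) to $v_0^h$ with $(\alpha,\beta)=(-1,0)$, and to $w_0^3$ with $(\alpha,\beta)=(0,-1)$, noting that
$$
\|\Lambda^{-1}\partial_3w_0^3\|_2=\|\Lambda^{-1}\operatorname{div}_hw_0^h\|_2\le N .
$$

**The majorant.** Let $V_y$ be the planar flow with datum $b_y$, and $u$ the solution with datum $u_0$. By Lemma 3, for a suitable $C_N$ the function
$$
m(t)=\|u(t)\|_X+C_N(1+t)^{-1/2}
$$
bounds $\|u(t)\|_X$, $\|V_y(t)\|_X$ and $\|e^{t\Delta_h}b_y\|_4$ for all $y$. It lies in $L^4(\mathbb R^+)$ by (F2) and (7). Let $L$ and $\delta$ be given by Proposition 2. They depend only on $u_0$ and $N$.

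**The comparison solutions.** Let $0<\varepsilon\le1$. Write $u_{0,\varepsilon}=u_0+B_\varepsilon+\rho_\varepsilon$, where
$$
B_\varepsilon(x)=b_{\varepsilon x_3}(x_h),\qquad \rho_\varepsilon(x)=\varepsilon\,(w_0^h,0)(x_h,\varepsilon x_3).
$$
Both terms are in $H^1$ and their sum is divergence free. So $u_{0,\varepsilon}$ is a divergence-free element of $\dot H^{1/2}$. For $z\in\mathbb R$ choose
$$
(y,\,a_z,\,U_z)=\begin{cases}(0,\ u_0,\ u)&\text{if }|z|\le\varepsilon^{-1/2},\\ (\varepsilon z,\ b_{\varepsilon z},\ V_{\varepsilon z})&\text{if }|z|>\varepsilon^{-1/2}.\end{cases}
$$
The first condition in (11) holds. Since $b_0=0$, in both cases
$$
u_{0,\varepsilon}-a_z=(B_\varepsilon-b_y)+\rho_\varepsilon+\mathbf 1_{\{|z|>\varepsilon^{-1/2}\}}\,u_0 .
$$
We bound the heat flow of each term at a height $r$ with $|r-z|\le L$.

*First term.* In both cases $|\varepsilon r-y|\le\sqrt\varepsilon+\varepsilon L$. Moreover
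$$
e^{t\Delta}(B_\varepsilon-b_y)(\cdot,r)=\frac1{\sqrt{4\pi}}\int_{\mathbb R}e^{-s^2/4}\;e^{t\Delta_h}\big(b_{\varepsilon r+\varepsilon s\sqrt t}-b_y\big)\,ds .
$$
We can bound the integrand using $m$, or using (15) and $\|e^{t\Delta_h}f\|_4\le Ct^{-1/4}\|f\|_2$. This gives
$$
[e^{t\Delta}(B_\varepsilon-b_y)]_r\le\eta_1(t):=\min\Big\{2m(t),\ CNt^{-1/4}\big(\sqrt\varepsilon+\varepsilon L+\varepsilon\sqrt t\,\big)^{1/2}\Big\}.
$$
By dominated convergence, $\|\eta_1\|_{L^4}\to0$ as $\varepsilon\to0$.

*Second term.* Put $\eta_2(t)=\|e^{t\Delta}\rho_\varepsilon\|_X$. By (8),
$$
\|\eta_2\|_{L^4}\le C\|\rho_\varepsilon\|_{H^1}\le CN\sqrt\varepsilon .
$$

*Third term.* Its contribution is at most
$$
\eta_3(t):=\sup\big\{[e^{t\Delta}u_0]_r:\ |r|\ge\varepsilon^{-1/2}-L\big\}.
$$
By (7), $\eta_3(t)\to0$ for each $t>0$ as $\varepsilon\to0$. By (8) and dominated convergence, $\|\eta_3\|_{L^4}\to0$.

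The functions $\eta_1$ and $\eta_3$, and the bound on $\|\eta_2\|_{L^4}$, depend only on $u_0$, $N$ and $\varepsilon$. Hence there is $\varepsilon_0(u_0,N)>0$ such that $\eta=\eta_1+\eta_2+\eta_3$ satisfies $\|\eta\|_{L^4}\le\delta$ for all $\varepsilon\le\varepsilon_0$. Proposition 2 gives $u_{0,\varepsilon}\in\mathcal G$. ∎

## 6. Two by-products

This section is not needed for Theorem 1.

**Corollary 4** (the theorem of [CG], for $H^1$ profiles). *If $u_0=0$, Theorem 1 holds without condition (2).*

*Proof.* In Section 5 take $(y,a_z,U_z)=(\varepsilon z,b_{\varepsilon z},V_{\varepsilon z})$ for every $z$. ∎

The results of [CG], [CGZ], [CZ] and [LZ] all assume some horizontal regularity of negative order. Here it is needed only to make $\varepsilon_0$ uniform.

**Corollary 5.** *Let $u_0\in\mathcal G$, and let $v_0=(v_0^h,0)$ and $w_0$ be divergence-free fields in $H^1(\mathbb R^3)$. Assume (2), or $u_0=0$. Then $u_{0,\varepsilon}\in\mathcal G$ for $0<\varepsilon\le\varepsilon_0(u_0,v_0,w_0)$.*

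*Proof.* The bound on $\Lambda^{-1}v_0$ was used only to construct $m$. It therefore suffices to show that $\sup_y\|V_y(t)\|_4$ and $\sup_y\|e^{t\Delta_h}b_y\|_4$ belong to $L^4(\mathbb R^+)$. We treat the first; the second is the same without nonlinear terms. Constants may now depend on the profiles.

By the one-dimensional Sobolev inequality on intervals of length two, $\beta(y)=\sup_{|y'-y|\le1}\|b_{y'}\|_2$ belongs to $L^2\cap L^\infty(\mathbb R)$. The difference $D=V_y-V_{y'}$ satisfies
$$
\tfrac12\tfrac d{dt}\|D\|_2^2+\|\nabla_hD\|_2^2\le\|D\|_4^2\,\|\nabla_hV_y\|_2 .
$$
With $Y=L^4(\mathbb R^+\times\mathbb R^2)$, the energy identity, (4) and Gronwall's lemma give
$$
\|V_y\|_Y\le C\|b_y\|_2,\qquad \|D\|_{L^\infty_tL^2}+\|D\|_Y\le C\|b_y-b_{y'}\|_2. \tag{16}
$$
Fix an integer $\ell\ge0$, and put $\varphi_j(t)=\|V_{j2^{-\ell}}(t)\|_4^4$ for $j\in\mathbb Z$. Then $\sup_j\varphi_j\le\varphi_0+\sum_j|\varphi_{j+1}-\varphi_j|$. Hölder's inequality and (16) give
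$$
\int_0^\infty\sup_j\varphi_j\,dt\le C\|b_0\|_2^4+C\int_{\mathbb R}\beta(y)^3\,\|\partial_yb_y\|_2\,dy<\infty,
$$
uniformly in $\ell$. By monotone convergence, the same bound holds for the supremum over all dyadic $y$. This equals the supremum over all real $y$, because $y\mapsto\|V_y(t)\|_4$ is lower semicontinuous by (16) and Fatou's lemma. ∎
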